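\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vre}{\varepsilon}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\vol}{vol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Optimal dimension estimates in homogeneous spaces]{Optimal dimension estimates for orbits missing an open set in homogeneous spaces}
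\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/\Gamma$ be a homogeneous space of finite volume with an exponentially mixing flow, and let $U\subset X$ be a set whose inner $r$-core has measure at least $m$. We determine up to constants, for all $m$ and all small $r$, the least possible Hausdorff codimension of the set of points whose trajectories miss $U$. In particular, it is always $\gg m/\log(1/r)$. This removes one of the two logarithms from a theorem of Kleinbock and Mirzadeh, together with their compactness and diagonalizability assumptions, and shows that the other logarithm is necessary. For irreducible quotients of semisimple groups we also find the best constant: for fixed $m$, the least codimension is asymptotic to $\log\frac1{1-m}\big/\big(2\log\frac1r\big)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a Lie group of dimension $N\ge1$, let $\Gamma$ be a lattice in $G$, and let $\mu$ be the invariant probability measure on $X=G/\Gamma$. We fix a one-parameter subsemigroup $F^+=(g_t)_{t\ge0}$ of $G$ and a right-invariant Riemannian metric on $G$, which induces a metric on $X$. Constants, including those implicit in $\ll$, $\asymp$ and $O(\cdot)$, depend only on these data. For $U\subset X$ and $r>0$ put
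\begin{gather*}
E(F^+,U):=\{x\in X:\overline{F^+x}\cap U=\varnothing\},\\
\sigma_rU:=\{x:\dist(x,U^c)>r\},\qquad \partial_rU:=\{x:\dist(x,U)<r\}.
\end{gather*}
We write $\codim E=N-\dim E$, where $\dim$ is Hausdorff dimension and $\dim\varnothing=0$.

How small can $\codim E(F^+,U)$ be, given the size of $U$? Extending work of Broderick--Kleinbock \cite{BK} and Kadyrov \cite{K}, Kleinbock and Mirzadeh \cite[Theorem 1.1]{KM1} proved that
\begin{equation}\label{old}
\codim E(F^+,U)\gg\frac{\mu(\sigma_rU)}{\log(1/r)+\log\big(1/\mu(\sigma_rU)\big)}
\end{equation}
if the flow is exponentially mixing and $\Ad$-diagonalizable, $U^c$ is compact, and $r$ is small compared with the injectivity radius near $U^c$. In \cite{KM2} they obtained a bound of the same type, with no compactness assumption, for certain flows on the space of lattices. In \cite{KM3} they proved that the codimension is positive for diagonalizable flows on irreducible quotients of semisimple groups; the rank one case is due to Einsiedler, Kadyrov and Pohl \cite{EKP}. These extensions use height functions to control excursions to infinity.

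With small balls and cusp neighborhoods in mind, and in view of the asymptotic formula of Simmons \cite{Si} for badly approximable matrices, it was conjectured in \cite[\S9.1]{KM1} that \eqref{old} needs no logarithmic term. We show that for general $U$ exactly one of the two logarithms can be dropped.

\begin{thm}\label{main}
Suppose that the flow $(X,F^+)$ is exponentially mixing. Then for any $U\subset X$ and any $0<r\le1/10$ one has
\[
\codim E(F^+,U)\gg\min\Big(1,\frac{\omega}{\log(1/r)}\Big),\quad\text{where }\omega:=\log\frac1{1-\mu(\sigma_rU)}.
\]
In particular, $\codim E(F^+,U)\gg\mu(\sigma_rU)/\log(1/r)$.
\end{thm}

Here $U^c$ need not be compact, the flow need not be diagonalizable, and $r$ is not restricted by the injectivity radius. For a neighborhood of infinity, for example, one can take $r=1/10$, and then no logarithm remains.

To discuss optimality, define for $0<m<1$
\[
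\Phi(m,r):=\inf\{\codim E(F^+,U):U\subset X,\ \mu(\sigma_rU)\ge m\}.
\]
This is the best possible right hand side in an estimate such as \eqref{old}. We find its order of magnitude in the whole range of $m$.

\begin{thm}\label{order}
Suppose that $(X,F^+)$ is exponentially mixing. There exists $r_0>0$ such that for all $0<r<r_0$ and $0<m<1$, with $\omega:=\log\frac1{1-m}$,
\[
\Phi(m,r)\asymp
\begin{cases}
\min\Big(1,\ \dfrac{\omega}{\log(1/r)}\Big)&\text{if $X$ is not compact,}\\[3mm]
\min\Big(1,\ r^{N-1}+\dfrac{\omega}{\log(2+mr^{1-N})}\Big)&\text{if $X$ is compact.}
\end{cases}
\]
\end{thm}

The two expressions are comparable when $m\ge r^{N-3/2}$. Thus on every compact $X$ as above there are sets satisfying all the hypotheses on $U$ in \eqref{old}, with $\mu(\sigma_rU)\ge1/2$ and $\codim E(F^+,U)\asymp1/\log(1/r)$.

In the semisimple case we also find the best constant. It equals $1/2$ for every group, lattice, flow and metric.

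\begin{thm}\label{sharp}
Let $G$ be a connected semisimple Lie group with finite center and no compact factors, let $\Gamma$ be irreducible, and suppose that $F^+$ is not quasiunipotent. Then there exists $C>0$ such that, for $U$, $r$ and $\omega$ as in Theorem \ref{main} with $\omega<\infty$,
\begin{equation}\label{half}
\codim E(F^+,U)\ge\frac{\omega}{2\log\frac1r+C\big(\omega+\log\log\frac1r\big)}.
\end{equation}
Moreover, as $r\to0$,
\begin{equation}\label{asymp}
\Phi(m,r)=\Big(\frac12+o(1)\Big)\frac{\log\frac1{1-m}}{\log\frac1r}
\end{equation}
for fixed $m\in(0,1)$, and more generally whenever $m(1-m)=r^{o(1)}$.
\end{thm}

The examples needed for these theorems come from a lower bound for $\dim E(F^+,U)$ which applies to arbitrary $U$. The problem of deriving such a bound from exponential mixing was also raised in \cite[\S9.1]{KM1}.

\begin{thm}\label{converse}
Suppose that $(X,F^+)$ is exponentially mixing. There exist $C,\lambda_*>0$ with the following property. If $U\subset X$, $0<r\le1/2$, $0<\vre\le1/C$, $t\ge C\log\frac1{r\vre}$ and $\mu\big(\bigcup_{0\le s\le t}g_{-s}\partial_rU\big)\le\vre$, then
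\[
\codim E(F^+,U)\le(1+C\vre)\frac{\vre}{\lambda_*t}.
\]
In the setting of Theorem \ref{sharp} one can take $\lambda_*$ to be the logarithm of the spectral radius of $\Ad g_1$.
\end{thm}

The method differs from the covering argument of \cite{KM1}. We compare the flow with a random walk obtained by inserting small jumps into its orbits. The walk has a spectral gap on $L^2(X)$, so the hitting estimate for walks on expanders \cite{AKS,Ka} applies to it, and no height function is needed. To show optimality we spread a small set along the flow. This increases its measure without changing the dimension of the set of orbits missing it. That large holes with slow escape arise in this way is known for expanding maps, see \cite{BY}.

The paper is organized as follows. In \S\ref{s:mix} we put exponential mixing in the form that we use. In \S\ref{s:red} we reduce Theorem \ref{main} to a measure estimate, which is proved in \S\ref{s:walk}. Theorems \ref{converse}, \ref{order} and \ref{sharp} are proved in \S\ref{s:conv}, \S\ref{s:ex} and \S\ref{s:ss} respectively. The last section contains some remarks.

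\section{Exponential mixing and mixing pairs}\label{s:mix}

All functions are real-valued. We write $(\cdot,\cdot)$ for the inner product of $L^2(X)$, $\mu(\varphi)$ for $\int\varphi\,d\mu$, and $L^2_0(X)$ for the functions of mean zero. As in \cite{KM1}, the flow is \textsl{exponentially mixing} if there are $\gamma_0>0$ and $\ell\in\mathbb Z_+$ such that
\begin{equation}\label{em}
|(\varphi\circ g_t,\psi)-\mu(\varphi)\mu(\psi)|\ll e^{-\gamma_0t}\|\varphi\|_{\ell,2}\|\psi\|_{\ell,2}\qquad(t\ge0)
\end{equation}
for all smooth $\varphi,\psi$ whose derivatives of all orders lie in $L^2$. Here $\|\cdot\|_{\ell,2}$ is the $L^2$ Sobolev norm of order $\ell$. Mixing forces $X$ to be connected, so we may assume that $G$ is connected. It is unimodular, since it contains a lattice.

Write $g_t=\exp(tZ)$ and $c_t(g):=g_tgg_{-t}$. Decompose the Lie algebra of $G$ as $\fg=\fh^-\oplus\fh^0\oplus\fh$, according to whether the generalized eigenvalues of $\ad Z$ have negative, zero or positive real part. Put $\tilde\fh:=\fh^-\oplus\fh^0$, and let $H,\tilde H$ be the connected Lie subgroups corresponding to $\fh,\tilde\fh$. Let $\lambda$ be the largest absolute value of the real part of an eigenvalue of $\ad Z$. For some $\alpha>0$ and all $t\ge0$,
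\begin{equation}\label{growth}
\|\Ad g_t|_{\tilde\fh}\|\ll(1+t)^N,\quad\|\Ad g_{-t}|_{\fh}\|\ll e^{-\alpha t},\quad\|\Ad g_{\pm t}\|\ll(1+t)^Ne^{\lambda t}.
\end{equation}

Put $|g|:=\dist(g,e)$ and $B(\rho):=\{g:|g|<\rho\}$. When $g$ is specified as an element of a connected Lie subgroup $Q$, we measure $|g|$ in the induced Riemannian metric of $Q$, and we write $B^Q(\rho)$ for the corresponding balls. Every $g$ close to $e$ has a local factorization $g=\kappa v$ with $\kappa\in\tilde H$, $v\in H$ and $|\kappa|+|v|\ll|g|$.

For a nonzero subspace $\mathfrak v\subset\fg$ and $0<\delta\le1$ define
\[
\|\varphi\|_{\mathfrak v,\delta}:=\|\varphi\|_2+\delta\sup_{0\ne Y\in\mathfrak v}\frac{\|\varphi\circ\exp Y-\varphi\|_2}{|Y|}.
\]

\begin{defn}
Let $\fs\subset\fg$ be an $\ad Z$-invariant subalgebra, and put $\tilde\fs:=\fs\cap\tilde\fh$ and $\fp:=\fs\cap\fh$, so that $\fs=\tilde\fs\oplus\fp$. For $\theta>0$, say that $(\fs,\theta)$ is a \textsl{mixing pair} if $\tilde\fs,\fp\ne0$ and there is $\gamma>0$ such that
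\begin{equation}\label{mp}
|(\varphi\circ g_t,\psi)-\mu(\varphi)\mu(\psi)|\ll(\delta^{-\theta}e^{-t})^\gamma\,\|\varphi\|_{\tilde\fs,\delta}\|\psi\|_{\fs,\delta}
\end{equation}
for all $\varphi,\psi\in L^2(X)$, $0<\delta\le1$ and $t\ge0$.
\end{defn}

\begin{lem}\label{general}
If $(X,F^+)$ is exponentially mixing, then $(\fg,\theta)$ is a mixing pair for some $\theta>0$.
\end{lem}

\begin{proof}
Assume that both norms in \eqref{mp} equal $1$. For small $\eta>0$ let $\varphi_\eta,\psi_\eta$ be the averages of $\varphi\circ\xi$ and $\psi\circ\xi$ against a standard mollifier supported in $B(\eta)$. Their Sobolev norms of order $\ell$ are $\ll\eta^{-\ell}$. If $\xi=\kappa v$ and $\xi'$ lie in $B(\eta)$, the invariance of $\mu$ gives
\[
\int\varphi(\xi g_tx)\psi(\xi'x)\,d\mu=\int\varphi(\kappa g_tx)\psi\big(\xi'c_{-t}(v)^{-1}x\big)\,d\mu=(\varphi\circ g_t,\psi)+O(\eta/\delta).
\]
Average over $\xi,\xi'$ and apply \eqref{em} to $\varphi_\eta,\psi_\eta$. The left hand side of \eqref{mp} is then $\ll\eta/\delta+\eta^{-2\ell}e^{-\gamma_0t}$. Taking $\gamma=\gamma_0/(2\ell+1)$ and $\eta\asymp e^{-\gamma t}$ gives \eqref{mp} with $\theta=1/\gamma$.

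Clearly $0\ne Z\in\tilde\fh$. If $\fh=0$, then $\|\varphi\circ g_t\|_{\fg,1}$ grows polynomially for $\varphi\in C_c^\infty(X)$. Then \eqref{mp} with $\psi=\varphi\circ g_t$ shows that every such $\varphi$ is constant, a contradiction.
\end{proof}

In \S\S\ref{s:red}--\ref{s:ex} we fix a mixing pair $(\fs,\theta)$, and we let $\lambda_*>0$ be the least real part of an eigenvalue of $\ad Z$ on $\fp$. Note that $\fh^-\ne0$ by unimodularity, so $N\ge3$.

Let $\cA_\rho\varphi$ be the average of $\varphi\circ\xi$ over $\xi\in B(\rho)$ with respect to Haar measure. The operator $\cA_\rho$ is self-adjoint. For small $\rho$, translating $B(\rho)$ on the right by $b$ changes it in a proportion $O(|b|/\rho)$ of its volume. Hence $\|\cA_\rho\varphi\|_{\fg,\delta}\ll\|\varphi\|_2$ when $\delta\le\rho$. So \eqref{mp} implies, for small $\rho,\rho'\ge\delta$,
\begin{equation}\label{gap}
\big\|\cA_\rho\big((\cA_{\rho'}\varphi)\circ g_T\big)\big\|_2\ll(\delta^{-\theta}e^{-T})^\gamma\|\varphi\|_2\qquad(\varphi\in L^2_0(X),\ T\ge0).
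\end{equation}

\section{Reduction to a measure estimate}\label{s:red}

For an open set $U\subset X$ and $t\ge0$ define
\[
A(U,t):=\{x:g_sx\notin U\text{ for all }0\le s\le t\},\qquad a(U,t):=\mu\big(A(U,t)\big).
\]
The function $a$ is non-increasing in both arguments. In this section we assume the following estimate.

\begin{prop}\label{key}
There exists $C_0>0$ with the following property. Let $U\subset X$ be open, and let $t\ge0$, $T\ge1$ and $r,\vre\in(0,1/2]$ satisfy
\begin{equation}\label{T}
T\ge\theta\log\frac1r+C_0\log\frac{t+T}{\vre}.
\end{equation}
Then, with $a:=a(\sigma_rU,t)$,
\begin{align}
a(U,2t+T)&\le a^2+\vre a(1-a),\label{two}\\
a\big(U,n(t+T)\big)&\le\big(e^\vre(a+\vre)\big)^n\qquad\text{for all }n\ge1.\label{many}
\end{align}
\end{prop}

We will often use the inclusion $\sigma_r\sigma_{r'}U\supset\sigma_{r+r'}U$. The passage from measure to dimension is standard.

\begin{lem}\label{box}
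Let $U\subset X$ and $\rho,\beta>0$. If $e^{\beta t}a(\sigma_\rho U,t)$ is bounded in $t$, then $\codim E(F^+,U)\ge\min(N,\beta/\lambda)$.
\end{lem}

\begin{proof}
Put $\eta_t=c\rho(1+t)^{-N}e^{-\lambda t}$ with $c>0$ small. By \eqref{growth}, the $\eta_t$-neighborhood of $E(F^+,U)$ lies in $A(\sigma_\rho U,t)$. So a $2\eta_t$-separated subset of a fixed bounded part of $E(F^+,U)$ has at most a constant times $\eta_t^{-N}e^{-\beta t}$ elements. If that part is non-empty, its upper box dimension is therefore at most $N-\beta/\lambda$.
\end{proof}

\begin{cor}\label{flux}
There exists $C>0$ such that if $t\ge1$, $r,\vre\in(0,1/2]$ and $1-a(\sigma_rU,t)\ge\vre$, then
\[
\codim E(F^+,U)\ge\frac{\vre-2\vre^2}{\lambda\big(t+C\log\frac t{r\vre}\big)}.
\]
\end{cor}

\begin{proof}
Apply \eqref{many} to $\sigma_{r/2}U$, with $r/2,\vre^2$ in place of $r,\vre$ and with $T=C\log\frac t{r\vre}$. Then use Lemma \ref{box}.
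\end{proof}

To use \eqref{many} directly one needs $\vre<\mu(\sigma_rU)$, which would bring back the second logarithm of \eqref{old}. The error in \eqref{two}, however, is proportional to $1-a$. We therefore first use \eqref{two} to enlarge the hole.

\begin{lem}\label{double}
There exists $C_1>0$ with the following property. Let $U\subset X$, $0<r\le1/10$ and $L:=\log\frac1r$, and suppose that $1-\mu(\sigma_rU)\le e^{-\omega}$ with $0<\omega<\infty$. Let $k\ge0$ be an integer such that $k=0$ or $2^k\omega\le2$. Then
\[
a(\sigma_{r/2}U,t)\le\exp\Big(-2^k\omega\big(1-\tfrac1{5L}\big)\Big)\quad\text{for }t=2^k(\theta L+C_1\log L)-\theta L.
\]
\end{lem}

\begin{proof}
Note that $\log L>4/5$. For a large constant $C$ define
\[
r_i=\tfrac r2(1+2^{-i}),\quad\vre_i=\frac{2^{-i}}{10L},\quad T_i=\theta L+C(\log L+i),\quad t_0=0,\quad t_{i+1}=2t_i+T_i.
\]
Solving the recursion gives
\begin{equation}\label{ti}
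t_i+\theta L\le2^i\big(\theta L+C(\log L+1)\big).
\end{equation}
Thus $\log\frac{t_i+T_i}{\vre_i}\ll i+\log L+\log C$. For large $C$, condition \eqref{T} therefore holds with the parameters $t_i$, $T_i$, $r_i-r_{i+1}$, $\vre_i$. By \eqref{two}, and since $a\mapsto a^2+\vre_ia(1-a)$ is increasing on $[0,1]$, the numbers $a_i:=a(\sigma_{r_i}U,t_i)$ satisfy $a_{i+1}\le a_i^2+\vre_ia_i(1-a_i)$.

Put $\omega_0=\omega$ and $\omega_{i+1}=2\omega_i(1-\vre_i)$. If $i<k$ and $a_i\le e^{-\omega_i}$, then $\omega_i\le1$, and so
\[
a_{i+1}\le e^{-2\omega_i}\big(1+\vre_i(e^{\omega_i}-1)\big)\le e^{-2\omega_i+2\vre_i\omega_i}=e^{-\omega_{i+1}}.
\]
Hence $a_k\le e^{-\omega_k}$, where $\omega_k\ge2^k\omega(1-\sum_i\vre_i)\ge2^k\omega(1-\frac1{5L})$. By \eqref{ti}, the lemma holds with $C_1=3C$.
\end{proof}

\begin{thm}\label{lower}
There exists $C\ge1$ such that, for $U,r,L,\omega$ as in Lemma \ref{double},
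\[
\codim E(F^+,U)\ge\frac{\omega}{\lambda\theta L+C(\omega+\log L)}.
\]
\end{thm}

\begin{proof}
Let $k\ge0$ be the least integer with $2^k\omega\ge1$, so that $2^k\omega\le\omega+2$. Take $t$ from Lemma \ref{double}, and put
\[
\vre=\frac{e^{-\omega-2}}{10L},\qquad T=\theta L+C_2(k+\omega+\log L).
\]
For large $C_2$, condition \eqref{T} holds with $r/4$ in place of $r$. With $a=a(\sigma_{r/2}U,t)$, Lemma \ref{double} gives
\[
e^\vre(a+\vre)\le\exp\Big(-2^k\omega\big(1-\tfrac1{5L}\big)+\tfrac1{5L}\Big)\le\exp\Big(-2^k\omega\big(1-\tfrac2{5L}\big)\Big).
\]
Also $t+T\le2^k\big(\theta L+O(\omega+\log L)\big)$. Applying \eqref{many} to $\sigma_{r/4}U$, we see that the hypothesis of Lemma \ref{box} holds with $\rho=r/4$ and $\beta=\omega/\big(\theta L+O(\omega+\log L)\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} assuming Proposition \ref{key}]
Combine Lemma \ref{general} and Theorem \ref{lower}. If $\mu(\sigma_rU)=1$, let $\omega\to\infty$ in the latter.
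\end{proof}

\section{Random perturbations: proof of Proposition \ref{key}}\label{s:walk}

We divide an orbit into $n$ blocks of length $t$, separated by gaps of length $T$, and insert a random jump at both ends of each gap. The unstable components of the jumps can be compensated in advance, as in the shadowing lemma. The remaining components may accumulate, so we cancel them once in every $M$ blocks.

Put $K:=(t+T)/\vre\ge2$ and
\[
M:=\lceil CK^2\rceil,\quad\rho:=cr,\quad\delta:=c\rho M^{-2N-1},\quad D:=\frac{\vol B(\rho)}{\vol B(\delta)}.
\]
The constants are chosen in the following order. First, $c$ is small enough for Step 1 below. Next, since $\log D\ll\sqrt M$ and $\vre\sqrt M\ge\sqrt C$, we can take $C\ge1$ so large that $D\le e^{\vre M}$. Finally, since $r/\delta\le K^{O(1)}$, we can take $C_0$ so large that \eqref{T} forces the operator in \eqref{gap} to have norm at most $\vre$ on $L^2_0(X)$.

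\smallskip\noindent\textbf{Step 1: the perturbation.}
For $0\le j\le2n-2$ let $d_j=t$ if $j$ is even and $d_j=T$ if $j$ is odd. Put $s_j=d_0+\dots+d_{j-1}$. Let $\xi_1,\dots,\xi_{2n-2}$ be independent and uniformly distributed in $B(\delta)$. Starting from $k_0=e$, we define $\kappa_j,k_j\in\tilde H$, $v_j\in H$ and jumps $J_j\in G$ recursively. Write $\bar k_j:=c_{d_{j-1}}(k_{j-1})$.
\begin{itemize}
\item If $2M\nmid j$, factor $\bar k_j^{-1}\xi_j\bar k_j=\kappa_jv_j$, and set $k_j=\bar k_j\kappa_j$, $J_j=\xi_j$.
\item If $2M\mid j$, factor $\xi_j=\kappa_jv_j$, and set $k_j=\kappa_j$, $J_j=\xi_j\bar k_j^{-1}$.
\end{itemize}
In both cases $J_j\bar k_j=k_jv_j$. As long as $|\bar k_j|\le1$, the factorization exists and $|\kappa_j|+|v_j|\ll\delta$. For $0\le s\le d_j$, the element $c_s(k_j)$ is a product of at most $2M$ elements $c_u(\kappa_i)$ with $i\le j$ and $0\le u\le M(t+T)\le M^2$. By \eqref{growth} and induction on $j$,
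\[
|c_s(k_j)|\le O(M^{2N+1}\delta)\le\rho/2.
\]

Now define $h_j\in H$ backwards, by $h_{2n-2}=e$ and $h_{j-1}=c_{-d_{j-1}}(v_j^{-1}h_j)$. Then $c_s(h_j)$ is the product of the elements $c_{s+s_j-s_i}(v_i^{-1})$ over $i>j$. Since $s_{i+2}-s_i\ge1$, \eqref{growth} gives $|c_s(h_j)|\le O(\delta)\le\rho/2$ for $0\le s\le d_j$. Thus the elements $p_j:=k_jh_j$ satisfy
\begin{equation}\label{shadow}
p_j=J_j\,c_{d_{j-1}}(p_{j-1}),\qquad|c_s(p_j)|\le\rho\le r\quad(0\le s\le d_j).
\end{equation}
None of these elements depends on a point of $X$.

\smallskip\noindent\textbf{Step 2: comparison with a random walk.}
Let $A:=A(\sigma_rU,t)$. For $y_0\in X$ put $y_j:=J_jg_{d_{j-1}}y_{j-1}$, and let
\[
\Psi(J_1,\dots,J_{2n-2}):=\mu\{y_0:\ y_0,y_2,\dots,y_{2n-2}\in A\}.
\]
Suppose that $x\in A\big(U,nt+(n-1)T\big)$ and $y_0=p_0x$. By \eqref{shadow} we have $y_j=p_jg_{s_j}x$, and $g_sy_j=c_s(p_j)g_{s_j+s}x\notin\sigma_rU$ for $0\le s\le d_j$. Since $p_0$ preserves $\mu$, it follows that
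\[
a\big(U,nt+(n-1)T\big)\le\Psi(J_1,\dots,J_{2n-2})
\]
for every outcome of the $\xi_j$.

Given $\xi_1,\dots,\xi_{j-1}$, the jump $J_j$ is uniform in $B(\delta)$ if $2M\nmid j$. Otherwise it is uniform in a translate of $B(\delta)$ contained in $B(\rho)$, so its law is at most $D$ times the uniform law on $B(\rho)$. Take expectations, integrating out the jumps from last to first. This gives
\begin{equation}\label{walk}
a\big(U,nt+(n-1)T\big)\le D^{\lfloor(n-1)/M\rfloor}\big(1_A,(1_AQ_11_A)\cdots(1_AQ_{n-1}1_A)1_A\big).
\end{equation}
Here $Q_i\varphi(y)=\EE\,\varphi(J'g_TJg_ty)$, where $J,J'$ are independent and each is uniform in $B(\delta)$ or $B(\rho)$.

\smallskip\noindent\textbf{Step 3: the hitting estimate.}
Each $Q_i$ fixes constants and preserves $L^2_0(X)$, where its norm is at most $\vre$. We argue as for expanders \cite{AKS,Ka}. Let $\varphi,\psi$ be unit vectors supported in $A$, and put $u=\mu(\varphi)$, $w=\mu(\psi)$. Then $u^2,w^2\le a$, and by the Cauchy--Schwarz inequality
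\begin{align*}
|(Q_i\varphi,\psi)|&\le|uw|+\vre\sqrt{(1-u^2)(1-w^2)}\\
&\le\sqrt{u^2+\vre(1-u^2)}\,\sqrt{w^2+\vre(1-w^2)}\le a+\vre(1-a).
\end{align*}
So the right hand side of \eqref{walk} is at most $D^{\lfloor(n-1)/M\rfloor}a\big(a+\vre(1-a)\big)^{n-1}$. For $n=2$ this is \eqref{two}. Since $D\le e^{\vre M}$, it also implies \eqref{many}. \qed

\section{Orbits avoiding a set: proof of Theorem \ref{converse}}\label{s:conv}

We prove the inequality of Theorem \ref{converse} with the number $\lambda_*$ attached to the mixing pair. The last assertion of the theorem will follow in \S\ref{s:ss}.

Let $S,\tilde S,P$ be the connected Lie subgroups with Lie algebras $\fs,\tilde\fs,\fp$. Put $\rho=crt^{-N}$ and $\delta=c\rho t^{-N}$. By \eqref{growth}, for small $c$,
\begin{equation}\label{scales}
c_s\big(B^{\tilde S}(2\rho)\big)\subset B^{\tilde S}(r/2)\ \ (0\le s\le t),\qquad c_t\big(B^{\tilde S}(\delta)\big)\subset B^{\tilde S}(\rho).
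\end{equation}
For $W\subset X$ write $W^+:=B^{\tilde S}(2\rho)W$. By \eqref{scales} and the hypothesis, the open set $V:=X\ssm A(\partial_{r/2}U,t)$ satisfies $\mu(V^+)\le\vre$.

Fix smooth probability densities compactly supported in the open unit balls of $\fp$ and $\tilde\fs$. Let $v=\exp(\delta Y)\in P$ and $\kappa=\exp(\delta\tilde Y)\in\tilde S$, where $Y$ and $\tilde Y$ have these densities. Consider the Markov operator
\[
\cM\varphi(x):=\EE\,\varphi(vg_tx),
\]
which preserves $\mu$. We will steer the corresponding chain away from $V$. The first step is to show that there are few points from which this is difficult. For an open set $W$ define the open set
\[
W^*:=\{x:\cM^21_W(x)>\vre+3\vre^2\}.
\]

\begin{lem}\label{bad}
If the constant $C$ in Theorem \ref{converse} is large enough, then $\mu(W^+)\le\vre+\vre^2$ implies $\mu\big((W^*)^+\big)\le\vre^2$.
\end{lem}

\begin{proof}
Let $\varphi$ be the average of $1_{W^+}\circ b$ over $b\in B^{\tilde S}(\rho)$, with respect to right Haar measure. Then $0\le\varphi\le1$, $\varphi=1$ on $B^{\tilde S}(\rho)W$, $\mu(\varphi)\le\vre+\vre^2$ and $\|\varphi\|_{\tilde\fs,\delta}\ll1$.

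Take $\kappa,v,v'$ independent, with $v'=\exp(\delta Y')$ distributed as $v$. Put
\[
\xi:=\kappa\,c_{-t}(v')\,v\in S,\qquad R(y):=\EE\,\varphi(g_t\xi y).
\]
Since $g_t\xi=c_t(\kappa)v'g_tv$, \eqref{scales} gives $R(g_tx)\ge\cM^21_W(x)$.

For fixed $Y'$ and small $\delta$, the map $(\tilde Y,Y)\mapsto\delta^{-1}\log\xi$ is uniformly $C^2$-close to the affine isomorphism $(\tilde Y,Y)\mapsto\tilde Y+\Ad(g_{-t})Y'+Y$. So in the coordinates $\delta^{-1}\log$ on $S$, the law of $\xi$ has a density with bounded support and bounded $C^1$-norm. A left or right translation by $b\in S$ therefore changes this law by $O(|b|/\delta)$ in total variation.

Right translations show that $|R(by)-R(y)|\ll|b|/\delta$. Left translations show that for $\psi\in L^2(X)$ the function $\psi':=\EE\,\psi\circ\xi^{-1}$ satisfies $\|\psi'\|_{\fs,\delta}\ll\|\psi\|_2$. Since $(R,\psi)=(\varphi\circ g_t,\psi')$, \eqref{mp} yields
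\[
\|R-\mu(\varphi)\|_2\ll(\delta^{-\theta}e^{-t})^\gamma.
\]

Let $\eta$ be a small constant multiple of $\delta\vre^2$. On $B^{\tilde S}(\eta)g_tW^*$ we have $R-\mu(\varphi)>\vre^2$, so Chebyshev's inequality bounds the measure of this set. Further, $g_t(W^*)^+\subset B^{\tilde S}(1)g_tW^*$, and $B^{\tilde S}(1)$ is covered by $O(\eta^{-N})$ left translates of $B^{\tilde S}(\eta)$. Hence
\[
\mu\big((W^*)^+\big)\ll\eta^{-N}\vre^{-4}(\delta^{-\theta}e^{-t})^{2\gamma}\ll\Big(\frac t{r\vre}\Big)^{O(1)}e^{-2\gamma t}.
\]
The lemma follows, since $t\ge C\log\frac1{r\vre}$.
\end{proof}

Put $W_0=V$ and $W_{i+1}=V\cup W_i^*$. These open sets increase, and $\mu(W_i^+)\le\vre+\vre^2$ by Lemma \ref{bad} and induction. By monotone convergence their union $W$ satisfies
\begin{equation}\label{W}
V\subset W,\qquad\mu(W)\le\vre+\vre^2,\qquad\cM^21_W\le\vre+3\vre^2\ \text{ outside }W.
\end{equation}

We now use a potential function which looks one step ahead, in the spirit of the avoidance arguments of \cite{PS,Mi}. Let $\beta=1-\vre+O(\vre^2)$ be the larger root of $\beta(1-\beta)=\vre+3\vre^2$, and put
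\[
f:=\max\big(0,\ 1-1_W-\beta^{-1}\cM1_W\big).
\]
Then $0\le f\le1$, $f=0$ on $W$, and $\mu(f)\ge1-3\mu(W)>0$. At a point where $f>0$, \eqref{W} gives
\[
\cM f\ge1-\cM1_W-\beta^{-1}\cM^21_W\ge\beta-\cM1_W=\beta f.
\]

Choose $x_0$ with law $f\,d\mu/\mu(f)$. Given $x_j$ with $f(x_j)>0$, put $x_{j+1}=v_jg_tx_j$, where $v_j$ has density $f(vg_tx_j)/\cM f(x_j)$ with respect to the law of $v$. Almost surely $f(x_j)>0$, and hence $x_j\notin V$, for all $j$. With respect to the product of $\mu$ and $n$ copies of the law of $v$, the density of $(x_0,v_0,\dots,v_{n-1})$ is
\begin{equation}\label{density}
\frac{f(x_0)}{\mu(f)}\prod_{j<n}\frac{f(x_{j+1})}{\cM f(x_j)}\le\frac{\beta^{-n}}{\mu(f)}.
\end{equation}

The points $z_n:=g_{-nt}x_n$ satisfy $z_{n+1}=c_{-(n+1)t}(v_n)z_n$. So they converge to a point $z$, and $\dist(z,z_n)<\eta_n:=C_tn^Ne^{-\lambda_*nt}$ for $n\ge1$, with $C_t$ independent of $n$. For $nt\le s\le(n+1)t$ we have $g_sz_n=g_{s-nt}x_n\notin\partial_{r/2}U$, while
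\[
\dist(g_sz,g_sz_n)\le\sum_{j\ge n}|c_{s-(j+1)t}(v_j)|\le O(\delta)<r/4.
\]
Thus $z\in E(F^+,U)$ almost surely.

Under the product measure, $z_n$ has law $\mu$. By \eqref{density}, the probability that $z$ lies in a given ball of radius $\eta_n$ is therefore $\ll\beta^{-n}\eta_n^N$ for large $n$. The mass distribution principle gives $\dim E(F^+,U)\ge N-\log(1/\beta)/(\lambda_*t)$. Since $\log(1/\beta)=\vre+O(\vre^2)$, this is the required inequality. \qed

\smallskip
We record a special case. Suppose that $1-a(\partial_\rho U,t)\ll tw$ for all $t\ge1$, where $w$ is small and $w\le\rho\le1/2$. Taking $t$ to be a large multiple of $\log(1/w)$, we obtain
\begin{equation}\label{easy}
\codim E(F^+,U)\ll w.
\end{equation}

\section{Extremal sets: proof of Theorem \ref{order}}\label{s:ex}

In this section $L=\log\frac1r$ and $\omega=\log\frac1{1-m}$.

\begin{lem}\label{spread}
Let $V\subset X$ be open, and suppose that $\|\Ad g_s\|\le\rho/2r$ for $|s|\le\tau$. Then $U:=\bigcup_{|s|\le\tau}g_s\partial_\rho V$ satisfies
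\[
\mu(\sigma_rU)\ge1-a(V,2\tau),\qquad\codim E(F^+,U)\le\codim E(F^+,\partial_\rho V).
\]
\end{lem}

\begin{proof}
For $|s|\le\tau$ we have $B(2r)g_sV\subset g_s\partial_\rho V$, so $g_sV\subset\sigma_rU$. Also $g_\tau E(F^+,\partial_\rho V)\subset E(F^+,U)$.
\end{proof}

By \eqref{growth}, in this lemma one can take
\begin{equation}\label{tau}
\tau=(1-o(1))\,\lambda^{-1}\log(\rho/r)\qquad\text{as }\rho/r\to\infty.
\end{equation}

\begin{prop}\label{upper}
As $\big(1+\omega+\log\frac1m\big)/L\to0$, one has
\[
\Phi(m,r)\le(1+o(1))\frac{\lambda}{\lambda_*}\cdot\frac{\omega}{2L}.
\]
This bound is attained by open sets with compact complement.
\end{prop}

\begin{proof}
Put $J=\log(L/\omega)$ and $\Theta=L/(1+\omega)$. Both tend to infinity. Moreover $J=\log\Theta+\log(1+1/\omega)=o(\Theta)$, because $(1+\omega)\log(1+1/\omega)\ll1+\log\frac1m$. Fix $\eta\in(0,1)$ and set
\[
t=\sqrt{J\Theta},\qquad\vre=(1+\eta)\frac{\lambda\omega t}{2L},\qquad\rho=\frac{\vre^2}t.
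\]
Then $J=o(t)$, $t=o(L)$ and $\vre\to0$. Each of $\log t$, $\log\frac1\vre$ and $\log\frac1\rho$ is $O(J)$.

Fix $z\in X$ and a complement $\fg'$ of $\R Z$ in $\fg$. For small $s$ consider the flow boxes
\[
V_s:=\{g_u\exp(Y)z:\ |u|<s,\ Y\in\fg',\ |Y|<s\}.
\]
The set $X\ssm A(V_s,t)$ is given by the same formula with $-t-s<u<s$. Since the flow preserves $\mu$, this parametrization has bounded Jacobian. So the function $s\mapsto1-a(V_s,t)$ is $O(t)$-Lipschitz and tends to $0$ with $s$. It is also at least $\mu(V_s)$. We can therefore choose a small $s$ with $1-a(V_s,t)=\vre$.

Put $V:=\partial_\rho V_s\cup(X\ssm\Omega)$, where $\Omega$ is compact. We have $\partial_{3\rho}V_s\subset V_{s+O(\rho)}$. If $\Omega$ is large enough, it follows that $1-a(\partial_{2\rho}V,t)\le\vre+O(\vre^2)$. By Theorem \ref{converse},
\[
\codim E(F^+,\partial_\rho V)\le(1+o(1))\frac{\vre}{\lambda_*t}=(1+\eta+o(1))\frac{\lambda}{\lambda_*}\cdot\frac{\omega}{2L}.
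\]

Take $\tau=(1-o(1))L/\lambda$ from \eqref{tau}. Since $\sigma_{\rho/2}V\supset V_s$, we can apply \eqref{many} to $V$, with $\rho/2,\vre^2$ in place of $r,\vre$ and with $T=O(J)$. This gives
\[
-\log a(V,2\tau)\ge(\vre-2\vre^2)\Big\lfloor\frac{2\tau}{t+T}\Big\rfloor=(1+\eta-o(1))\,\omega.
\]
So the set $U$ of Lemma \ref{spread} eventually satisfies $\mu(\sigma_rU)\ge m$, and $U^c\subset\Omega$. As $\eta$ is arbitrary, the proposition follows.
\end{proof}

For small $m$ and compact $X$ we need one more estimate. Fix $s_0>0$ small compared with the injectivity radius of $X$. A \textsl{tube of radius $\rho$} is a set
\[
\cT(z,\rho):=\bigcup_{|u|<s_0}g_uB(z,\rho),
\]
where $B(z,\rho)$ is the ball in $X$. For small $\rho$ its measure is $\asymp\rho^{N-1}$.

\begin{lem}\label{tubes}
Let $X$ be compact. There exists $c>0$ such that if $W$ is a union of $K\ge1$ disjoint tubes of radius $\rho<c$, and $0\le t\le c/(K\rho)$, then
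\[
1-a(W,t)\gg\frac{tK\rho^{N-1}}{\log(2K)}.
\]
\end{lem}

\begin{proof}
We first show that any two tubes $\cT,\cT'$ of radius $\rho$ satisfy
\begin{equation}\label{pair}
\mu(\cT\cap g_{-s}\cT')\ll\rho^{N-1}(e^{-\alpha s}+\rho)\qquad(s\ge0).
\end{equation}
Fix a unit vector $Y\in\fh$, and average the indicator function of $\cT\cap g_{-s}\cT'$ over the curves $u\mapsto\exp(uY)x$, $|u|<\rho$. Only points $x\in\partial_\rho\cT$ contribute, and these have measure $\ll\rho^{N-1}$. The image of such a curve under $g_s$ is an orbit segment of a one-parameter subgroup of $H$, of length $l\gg\rho e^{\alpha s}$. Directions in $\fh$ are uniformly transverse to $Z$, so each piece of this segment of length at most $s_0$ spends length $O(\rho)$ in $\cT'$. The proportion of the segment lying in $\cT'$ is thus $\ll\rho(1+l)/l$, which proves \eqref{pair}.

Now put $d=C\log(2K)$ and $n=\lfloor t/d\rfloor+1$. For large $C$ and small $c$, \eqref{pair} gives
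\[
\sum_{0<i<n}\mu(W\cap g_{-id}W)\le O\big(K^2\rho^{N-1}(e^{-\alpha d}+t\rho)\big)\le\tfrac12\mu(W).
\]
By inclusion--exclusion, $\mu\big(\bigcup_{0\le i<n}g_{-id}W\big)\ge n\mu(W)/2\ge t\mu(W)/2d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Put $q:=mr^{1-N}$. If $m\ge r^{N-3/2}$, then $\log(2+q)\asymp L$ and $\omega/L\gg r^{N-1}$. In this range the two expressions in the theorem are therefore comparable.

\smallskip\noindent\emph{Lower bounds.} In view of Theorem \ref{main}, we may assume that $X$ is compact and $m<r^{N-3/2}$. Let $\mu(\sigma_rU)\ge m$, and take a maximal disjoint family of tubes $\cT(z,r/2)$ with $z\in\sigma_rU$. The centers of all tubes of radius $r/2$ meeting a given one form a set of measure $\ll r^{N-1}$. So the family has $\gg1+q$ members.

Keep $K\asymp1+q\ll r^{-1/2}$ of them, and call their union $W$. Since $B(z,r/2)\subset\sigma_{r/2}U$ for each center $z$, Lemma \ref{tubes} gives
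\[
1-a(\sigma_{r/2}U,L+2s_0)\ge1-a(W,L)\gg\frac{LKr^{N-1}}{\log(2K)}.
\]
By Corollary \ref{flux},
\[
\codim E(F^+,U)\gg\frac{Kr^{N-1}}{\log(2K)}\asymp r^{N-1}+\frac{\omega}{\log(2+q)}.
\]

\smallskip\noindent\emph{Upper bounds.} By Proposition \ref{upper}, there is $c_0\in(0,1)$ such that $\Phi(m,r)\ll\omega/L$ whenever $r$ is small and $r^{c_0}\le m\le1-r^{c_0}$. For $m>1-r^{c_0}$ the trivial bound $\Phi\le N$ suffices. So let $m<r^{c_0}$, in which case $\omega\asymp m$. Below, $C$ is a large constant, and $r_0$ is chosen after $C$.

Suppose that $X$ is not compact. The function $z\mapsto\mu\big(B(z,1)\big)$ is positive and continuous on the connected space $X$, and tends to $0$ at infinity. So it takes the value $w:=Cm/L$ at some point $z$. Use Lemma \ref{spread} with $V=B(z,2)$, $\rho=1$ and $\tau\asymp L$. Apply Lemma \ref{double} to $V$, with $1/10,w$ in place of $r,\omega$, and with the largest $k$ for which the resulting time is at most $2\tau$. Then $2^k\asymp L$, and we get $1-a(V,2\tau)\gg Lw=Cm$. Hence $\mu(\sigma_rU)\ge m$.

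On the other hand, $\bigcup_{0\le s\le1}g_{-s}B(z,4)$ is covered by boundedly many translates of $B(z,1)$. So $1-a\big(B(z,4),t\big)\ll tw$ for $t\ge1$, and \eqref{easy} gives $\Phi(m,r)\le\codim E(F^+,\partial_1V)\ll m/L$.

Suppose finally that $X$ is compact. Define $\rho$ by
\[
\rho^{N-1}=C\Big(r^{N-1}+\frac m{\log(2+q)}\Big),
\]
and use Lemma \ref{spread} with $V$ a tube of radius $\rho$. By \eqref{tau} we can take $\log(2+q)\ll\tau\ll L$, with implicit constants independent of $C$. Since $\tau\rho$ is small, Lemma \ref{tubes} gives $1-a(V,2\tau)\gg\tau\rho^{N-1}\gg Cm$. Hence $\mu(\sigma_rU)\ge m$. Also $1-a(\partial_{2\rho}V,t)\ll t\rho^{N-1}$ for $t\ge1$, so \eqref{easy} gives $\Phi(m,r)\ll\rho^{N-1}$.
\end{proof}

\section{Semisimple groups: proof of Theorem \ref{sharp}}\label{s:ss}

Let $G,\Gamma,F^+$ be as in Theorem \ref{sharp}, and let $\pi$ be the representation of $G$ on $L^2_0(X)$. We use the following known fact.
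\begin{itemize}
\item[(SG)] For some even $n$, the tensor power $\pi^{\otimes n}$ is weakly contained in the regular representation of $G$.
\end{itemize}
This is the strong spectral gap for irreducible lattices (see the introduction of \cite{KS}), combined with the criterion for temperedness in \cite{CHH}.

\begin{lem}\label{pingpong}
Let $(Y^+,Y^0,Y^-)$ be an $\mathfrak{sl}_2$-triple in $\fg$, and let $\delta_\pm>0$. Suppose that $\varphi,\psi\in L^2_0(X)$ have norm at most $1$ and that, for all $y\in\R$,
\[
\|\varphi\circ\exp(yY^-)-\varphi\|_2\le|y|/\delta_-,\qquad\|\psi\circ\exp(yY^+)-\psi\|_2\le|y|/\delta_+.
\]
Then $|(\varphi,\psi)|\ll(\delta_-\delta_+)^{-1/8n}$, uniformly in the triple.
\end{lem}

\begin{proof}
We may assume that $R:=\sqrt{\delta_-\delta_+}\ge1$. Put $s_\pm=2\delta_\pm/R$, $u_\pm=\exp(s_\pm Y^\pm)$ and $M=\lceil\sqrt R\rceil$. Let $\zeta_\pm$ be the uniform probability measure on $\{u_\pm,\dots,u_\pm^M\}$, and let $\zeta=\zeta_+*\zeta_-$.

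We first bound the norm of $\zeta$ in the left regular representation $\varrho$ by a ping-pong argument. The triple generates a closed subgroup $G_1$ of $G$. This subgroup acts on $\R\cup\{\infty\}$ so that $u_+$ adds $s_+$ to $z$ and $u_-$ adds $s_-$ to $1/z$. Let $I=[-s_+/2,s_+/2)$. The sets $u_+^jI$, $j\in\mathbb Z$, are disjoint. Since $s_+s_-=4$, the complement of $I$ is $\{-s_-/2<1/z\le s_-/2\}$, so the sets $u_-^jI^c$ are disjoint too.

A Borel section of $G\to G_1\backslash G$ provides a $G_1$-equivariant Borel map $G\to\R\cup\{\infty\}$. Let $\Pi$ be multiplication, on $L^2(G)$, by the indicator function of the preimage of $I$. By disjointness, both $\varrho(\zeta_+)\Pi$ and $\varrho(\zeta_-)^*(1-\Pi)$ have norm at most $M^{-1/2}$. Hence
\[
\|\varrho(\zeta)\|\le\|\varrho(\zeta_+)\Pi\|+\|(1-\Pi)\varrho(\zeta_-)\|\le2M^{-1/2}.
\]

We pass to $\pi$ by Nevo's spectral transfer argument \cite{Ne}. By Jensen's inequality and (SG),
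\[
(\pi(\zeta)\varphi,\psi)^n\le\int(\pi(g)\varphi,\psi)^n\,d\zeta(g)=\big(\pi^{\otimes n}(\zeta)\varphi^{\otimes n},\psi^{\otimes n}\big)\le2M^{-1/2}.
\]
Finally, $(\pi(\zeta)\varphi,\psi)=\big(\pi(\zeta_-)\varphi,\pi(\zeta_+)^*\psi\big)$ differs from $(\varphi,\psi)$ by at most $4M/R$. So $|(\varphi,\psi)|\ll R^{-1/4n}$.
\end{proof}

Let $Z=Z_h+Z_e+Z_{\rm nil}$ be the Jordan decomposition into commuting hyperbolic, elliptic and nilpotent parts. Let $\fg_\nu$ be the eigenspace of $\ad Z_h$ with eigenvalue $\nu$. The eigenvalues are symmetric about $0$, and the extreme ones are $\pm\lambda\ne0$. So
\[
\fs:=\fg_{-\lambda}\oplus\fg_0\oplus\fg_\lambda
\]
is an $\ad Z$-invariant subalgebra. For it $\fp=\fg_\lambda$, and hence $\lambda_*=\lambda$.

\begin{prop}\label{ss}
$(\fs,2/\lambda)$ is a mixing pair.
\end{prop}

\begin{proof}
Choose $0\ne Y^+\in\fg_\lambda$ commuting with $Z_{\rm nil}$. By the graded form of the Jacobson--Morozov theorem, $Y^+$ belongs to an $\mathfrak{sl}_2$-triple with $Y^-\in\fg_{-\lambda}$. The vectors $Y_t^\pm:=\Ad(\exp tZ_e)Y^\pm\in\fg_{\pm\lambda}$ are bounded in $t$ and belong to a conjugate triple. Moreover $\Ad(g_{-t})Y^+_t=e^{-\lambda t}Y^+$.

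To prove \eqref{mp} we may assume that $\varphi,\psi\in L^2_0(X)$ and $\|\varphi\|_{\tilde\fs,\delta}=\|\psi\|_{\fs,\delta}=1$. We have
\[
\psi\circ g_{-t}\circ\exp(yY_t^+)=\psi\circ\exp(ye^{-\lambda t}Y^+)\circ g_{-t}.
\]
So Lemma \ref{pingpong} applies to $\varphi$, $\psi\circ g_{-t}$ and $Y_t^\pm$, with $\delta_-\asymp\delta$ and $\delta_+\asymp\delta e^{\lambda t}$. It gives
\[
|(\varphi\circ g_t,\psi)|=|(\varphi,\psi\circ g_{-t})|\ll(\delta^2e^{\lambda t})^{-1/8n}=(\delta^{-2/\lambda}e^{-t})^{\lambda/8n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For the pair of Proposition \ref{ss} we have $\lambda\theta=2$ and $\lambda_*=\lambda$. Theorem \ref{lower} now gives \eqref{half}, and with it the lower bound in \eqref{asymp}. Proposition \ref{upper} gives the upper bound. The equality $\lambda_*=\lambda$ also proves the last assertion of Theorem \ref{converse}.
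\end{proof}

\section{Concluding remarks}

\subsection{Packing dimension}
All our lower bounds for the codimension come from the box counting in Lemma \ref{box}, while the upper bounds concern Hausdorff dimension. Hence Theorems \ref{main}--\ref{converse} also hold for packing dimension.

\subsection{The best constant in other cases}
When $m$ or $1-m$ is a fixed power of $r$, or when $X$ is not as in Theorem \ref{sharp}, we have determined $\Phi(m,r)$ only up to constants. For a general exponentially mixing flow and fixed $m$, the limit points of $\Phi(m,r)\log(1/r)/\omega$ as $r\to0$ lie between $1/(\lambda\theta)$ and $\lambda/(2\lambda_*)$. We do not know whether the limit exists.

\end{document}
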